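\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vn}{\vec{n}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{Critical weak immersions under a Teichm\"uller constraint:\\ a proof by corrugation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract }: {\it We give a short proof of Rivi\`ere's theorem that a weak immersion which is critical for the area, the Willmore energy or the frame energy, with its conformal class confined to a sub-manifold of the Teichm\"uller space, solves the constrained Euler--Lagrange equation. Normal corrugations show that the Hessian of the constraint reaches every direction, and the finite dimensional implicit function theorem then produces enough admissible paths. Isothermic immersions need no separate treatment, and the second derivative of the projection onto the Teichm\"uller space is never computed. The assumption that the surface is not hyper-elliptic turns out to be unnecessary.}

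\medskip

\noindent{\bf Math. Class. 49Q10, 53A05, 53A30, 30F60}

\section{Introduction}

This paper is concerned with the Lagrange multiplier rule for surfaces in $\R^m$, $m\ge3$, whose conformal class has to remain in a given sub-manifold of the Teichm\"uller space. The usual rule does not apply, because the map sending an immersion to its conformal class is not everywhere a submersion.

\medskip

The question arises in the variational theory of the Willmore energy. After Simon's existence theorem for minimizing tori \cite{Si}, minimizers in a fixed conformal class were obtained by Kuwert and Sch\"atzle \cite{KS} and by Rivi\`ere \cite{Ri2}. We work in the setting of \cite{Ri2}, which is the following.

\medskip

Let $\Sigma$ be a closed connected oriented surface. A {\it weak immersion} is a map $\vP:\Sigma\to\R^m$ with three properties:
\begin{itemize}
\item[i)] $\vP$ is Lipschitz,
\item[ii)] the metric $g:=\vP^\ast g_{\R^m}$ lies almost everywhere between two smooth metrics,
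\item[iii)] the Gauss map $\vn:=\star_{\R^m}(\p_{x_1}\vP\wedge\p_{x_2}\vP)/|\p_{x_1}\vP\wedge\p_{x_2}\vP|$ is in $W^{1,2}$.
\end{itemize}
The set of these maps is called ${\mathcal E}_\Sigma$. Each of them has isothermal coordinates.

\begin{Prop}\label{pr-charts}
{\rm(\cite{MS}, \cite{He}, \cite{Ri2})} For $\vP\in{\mathcal E}_\Sigma$ there is a complex structure on $\Sigma$, with bi-Lipschitz charts $z=x_1+ix_2$, in which $\vP\in W^{2,2}\cap W^{1,\infty}$ and $g=e^{2\la}|dz|^2$ with $\la\in L^\infty\cap W^{1,2}$.\hfill$\Box$
\end{Prop}

Once $\vP$ is fixed we use only these charts, and smoothness on $\Sigma$ refers to them. They define a point $\tau(\vP)$ of the Teichm\"uller space ${\mathcal T}_\Sigma$. Let $\pi_{\vn}$ be the normal projection, $\II$ the second fundamental form and $\vH=\frac12 tr_g\II$. The {\it Weingarten form} and its product with a quadratic differential $q=f\,dz^2$ are
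\[
\vec h_0:=2\,\pi_{\vn}(\p_z^2\vP)\,dz^2\ ,\qquad
\langle q,\vec h_0\rangle_{WP}:=2\,e^{-4\la}\,\Im\big(\bar f\ \pi_{\vn}(\p_z^2\vP)\big)\ .
\]
The energies we have in mind are
\begin{itemize}
\item[i)] the {\it area} $A(\vP):=\int_\Sigma dvol_g$,
\item[ii)] the {\it Willmore energy} $W(\vP):=\int_\Sigma|\vH|^2\,dvol_g$,
\item[iii)] on a torus, the {\it frame energy} $F(\vP)$ of \cite{MR}. It is the minimum of $\int_\Sigma|d\ve\,|_g^2\,dvol_g$ over the positive orthonormal tangent frames $\ve=(\ve_1,\ve_2)\in W^{1,2}$ of a given homotopy class, for instance those of degree zero along two generators of $\pi_1(\Sigma)$. For a minimizing frame we put $\omega:=\ve_2\cdot d\ve_1$.
\end{itemize}
We call an energy $E$ {\it differentiable at} $\vP$ if $\vv\mapsto E(\vP+\vv)$ is differentiable at $0$ on each finite dimensional subspace of $C^\infty(\Sigma,\R^m)$. Its derivative $dE$ is then a linear form on $C^\infty(\Sigma,\R^m)$. Given $N\subset{\mathcal T}_\Sigma$, we call $\vP$ {\it critical for $E$ within} $N$ if $\frac{d}{dt}E(\vP_t)|_{t=0}=0$ for every path of weak immersions, $C^1$ with values in $W^{2,2}\cap W^{1,\infty}$, such that $\vP_0=\vP$ and $\tau(\vP_t)\in N$ for all $t$.

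\begin{Th}\label{th-main}
Let $N$ be a smooth sub-manifold of ${\mathcal T}_\Sigma$, let $\vP\in{\mathcal E}_\Sigma$ satisfy $\tau(\vP)\in N$, and let $E$ be differentiable at $\vP$. If $\vP$ is critical for $E$ within $N$, there is a holomorphic quadratic differential $q$ such that
\begin{equation}\label{EL}
dE(\vw)=\int_\Sigma\langle q,\vec h_0\rangle_{WP}\cdot\vw\ dvol_g\qquad\mbox{for all }\vw\in C^\infty(\Sigma,\R^m)\ .
\end{equation}
In particular, set
\[
\vec Y:=d\vH-3\,\pi_{\vn}(d\vH)+\star_{\R^m}(\ast_gd\vn\wedge\vH)\ .
\]
For $E=A$, $W$, $F$ respectively, and after multiplying $q$ by a constant, one has in the sense of distributions
\begin{itemize}
\item[i)] $\vH=\langle q,\vec h_0\rangle_{WP}$,
\item[ii)] $d^{\ast_g}\vec Y=\langle q,\vec h_0\rangle_{WP}$,
\item[iii)] $d^{\ast_g}\big[\vec Y+2\ast_g(\II\res\omega)-(2\,\omega\otimes\omega-|\omega|_g^2\,g)\res d\vP\,\big]=\langle q,\vec h_0\rangle_{WP}$ \ and \ $d^{\ast_g}\omega=0$.
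\end{itemize}
Here $(T\res\alpha)_i:=T_{ij}\,g^{jk}\alpha_k$ for a symmetric tensor $T$ and a one-form $\alpha$.\hfill$\Box$
\end{Th}

This is the main theorem of Rivi\`ere's paper \cite{Ri3}, where it is also assumed that the genus is at most $2$ or that $\tau(\vP)$ is not hyper-elliptic.\footnote{The left side of iii) is the first variation of $F$, up to a constant factor. In the arXiv text of \cite{Ri3} its frame terms are printed with other coefficients and without $\ast_g$. We regard this as a misprint, since $\II\res\omega$ alone changes sign with the orientation, and we derive the formula in section~\ref{ss-var}. The normalization of $\vec h_0$ is that of section 2.3 of \cite{Ri3}.} The difficulty lies at the points where $d\tau$ is not onto, which are the {\it isothermic} immersions. Away from them, and for $N$ a point, the result is in \cite{BPP} and \cite{Ri2}. The idea of using the second variation of $\tau$ at an isothermic immersion is due to Kuwert and Sch\"atzle \cite{KS}, who treated minimizers in a fixed class. (A fixed class is also the subject of \cite{Sc}, which we were not able to consult.) More recently Ogilvie and Schmidt \cite{OS} carried out that strategy by quaternionic methods for a fixed class and $m=3,4$.

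The proofs in \cite{KS}, \cite{Ri3} and \cite{OS} have a common plan. One shows that the constraint degenerates in at most one direction, computes its Hessian in that direction, and deduces from the formula that this Hessian is indefinite. In \cite{Ri3} the computation is made on the period matrix, which is the reason for excluding hyper-elliptic points, and the resulting degenerate scalar equation is solved by a case analysis.

\medskip

We need neither the bound on the degeneracy nor the formula. Under a variation $\vv$ the metric changes by $2\,d\vP\odot d\vv+d\vv\odot d\vv$. If $\vv$ is a fine normal corrugation, the first term tends to zero almost everywhere, so the second derivative of the Teichm\"uller projection disappears by continuity alone. The weak limit of the second term can be prescribed up to a multiple of $g$. This gives control of {\it all} components of the constraint at second order (proposition~\ref{pr-corr}). We can therefore build our paths inside the kernel of the linearized constraint, whatever its rank may be (lemma~\ref{lma-paths}).

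Several ingredients are borrowed. Writing a tangent direction as a combination of the velocities of two admissible paths is the scheme of \cite{Ri3}, where the term $d\vv\odot d\vv$ is isolated by concentrating normal bumps at a point. The corrugations are those of Nash \cite{Na}, and oscillating normal deformations were used to change the conformal class by Garsia \cite{Ga} and R\"uedy \cite{Ru}. That a regular zero of the Hessian is tangent to a curve of solutions is classical (\cite{BMS}, \cite{Av}), and regular zeros of quadratic maps of large index are a standard tool in control theory (\cite{AS}, chapter 20). The only outside results used in the proof are proposition~\ref{pr-charts}, which the statement already requires, and the textbook theorem~\ref{th-AB} below.

\section{Notations and preliminary results.}

We fix $\vP$ and $N$ as in theorem~\ref{th-main}. In this section $N$ has codimension $r\ge1$, so that $\Sigma$ has positive genus. Near $\tau(\vP)$ we write $N={\mathcal N}^{-1}\{0\}$, where ${\mathcal N}$ is a smooth submersion into $\R^r$. A sequence {\it converges boundedly} if it is bounded in $L^\infty$ and converges almost everywhere. For $\vu,\vv:\Sigma\to\R^m$ we denote by $d\vu\odot d\vv$ the symmetric tensor with components $\frac12(\p_{x_i}\vu\cdot\p_{x_j}\vv+\p_{x_j}\vu\cdot\p_{x_i}\vv)$.

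\subsection{The projection onto the Teichm\"uller space.}

For a Beltrami differential $\mu\,d\bar z/dz$ on $\Sigma$ with $\|\mu\|_\infty<1$, let $\Theta(\mu)\in{\mathcal T}_\Sigma$ be the class of the conformal structure $|dz+\mu\,d\bar z|^2$. We view ${\mathcal T}_\Sigma$ as an open subset of a finite dimensional complex vector space: the upper half plane in genus one, and the image of the Bers embedding in higher genus.

\begin{Th}\label{th-AB}
{\rm(\cite{AB}; see \cite{Nag} or \cite{IT})}
\begin{itemize}
\item[i)] $\Theta$ is holomorphic on the unit ball of $L^\infty$. Its derivative $\Theta'(0)$ is onto, and its kernel consists of the $\mu$ such that $\int_\Sigma f\mu\,dx_1dx_2=0$ for every holomorphic quadratic differential $f\,dz^2$.
\item[ii)] If $\sup_k\|\mu_k\|_\infty<1$ and $\mu_k\to\mu$ almost everywhere, then $\Theta(\mu_k)\to\Theta(\mu)$.\hfill$\Box$
\end{itemize}
\end{Th}

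Part ii) is usually stated as the locally uniform convergence of the normalized solutions of the Beltrami equation in the plane. The form above follows because $\Theta(\mu)$ is the value of this solution at a lattice generator in genus one, and its Schwarzian derivative in the half plane where it is conformal in higher genus.

\subsection{The constraint as a function of the metric.}

For a symmetric tensor $h$ which is small in $L^\infty$, the metric $g+h$ has Beltrami coefficient
\[
\mu(h)=\frac{G_{11}-G_{22}+2i\,G_{12}}{G_{11}+G_{22}+2\sqrt{\det G}}\ ,\qquad G_{ij}:=\delta_{ij}+e^{-2\la}h_{ij}\ .
\]
This is an analytic function of the matrix $G$. Hence
\[
P(h):={\mathcal N}\big(\Theta(\mu(h))\big)\in\R^r
\]
is smooth near $0$ in $L^\infty$, and $P(0)=0$. We write $P'$ and $P''$ for its derivatives at $0$.

\begin{Prop}\label{pr-P}
\begin{itemize}
\item[i)] For each $\ell\in\R^r$ there is a holomorphic quadratic differential $q_\ell$, non zero if $\ell\ne0$, such that
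\begin{equation}\label{dP}
\ell\cdot P'h=\int_\Sigma\langle\Re\, q_\ell,h\rangle_g\ dvol_g\qquad\mbox{for all }h\in L^\infty\ .
\end{equation}
\item[ii)] If $h_k\to h$ and $\tilde h_k\to\tilde h$ boundedly, then $P''(h_k,\tilde h_k)\to P''(h,\tilde h)$.\hfill$\Box$
\end{itemize}
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-P}.}
By theorem~\ref{th-AB} i), the real linear form $\ell\cdot({\mathcal N}\circ\Theta)'(0)$ can be written as $\mu\mapsto4\,\Re\int_\Sigma f\mu\,dx_1dx_2$ with $q_\ell=f\,dz^2$ holomorphic, and it is non zero if $\ell\neq0$. Since $4\,\mu'(0)h=e^{-2\la}(h_{11}-h_{22}+2ih_{12})$, we get
\begin{equation}\label{dP2}
\ell\cdot P'h=\Re\int_\Sigma f\,e^{-2\la}\,(h_{11}-h_{22}+2ih_{12})\ dx_1dx_2\ ,
\end{equation}
which is (\ref{dP}).

Suppose that Beltrami differentials $\beta_k$ converge boundedly to $\beta$. On a small fixed disc the functions $\zeta\mapsto\Theta(\zeta\beta_k)$ are holomorphic and uniformly bounded, and they converge pointwise to $\Theta(\zeta\beta)$ by theorem~\ref{th-AB} ii). By Cauchy's formula their derivatives at $0$ converge:
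\[
\Theta'(0)\beta_k\to\Theta'(0)\beta\ ,\qquad\Theta''(0)(\beta_k,\beta_k)\to\Theta''(0)(\beta,\beta)\ .
\]
If $h_k\to h$ boundedly, this applies both to $\beta_k=\mu'(0)h_k$ and to $\beta_k=\mu''(0)(h_k,h_k)$, which are pointwise polynomials in $e^{-2\la}h_k$. The chain rule gives $P''(h_k,h_k)\to P''(h,h)$, and ii) follows by polarization.\hfill$\Box$

\subsection{The Hessian of the constraint along normal corrugations.}

Let $X:=C^\infty(\Sigma,\R^m)$ with the $C^1$ norm. For small $\vv\in X$ the map $\vP+\vv$ is a weak immersion, and its class belongs to $N$ exactly when
\[
\CC(\vv):=P\big(2\,d\vP\odot d\vv+d\vv\odot d\vv\,\big)
\]
vanishes. The map $\CC$ is smooth, and $L:=\CC'(0)$ and $B:=\frac12\CC''(0)$ are given by
\begin{equation}\label{LB}
L\vv=2\,P'(d\vP\odot d\vv)\ ,\qquad B(\vu,\vv)=P'(d\vu\odot d\vv)+2\,P''(d\vP\odot d\vu,\,d\vP\odot d\vv)\ .
\end{equation}

\begin{Prop}\label{pr-corr}
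For every $y\in\R^r$ there is a bounded sequence $\vv_k$ in $X$ such that
\begin{equation}\label{H}
L\vv_k\to0\ ,\qquad B(\vu,\vv_k)\to0\ \mbox{ for each }\vu\in X\ ,\qquad B(\vv_k,\vv_k)\to y\ .
\end{equation}
\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-corr}.}
Fix a coordinate disc $D$. The map $P'$ sends the smooth symmetric tensors with compact support in $D$ onto $\R^r$. Indeed, if $\ell$ is orthogonal to their image, then $q_\ell$ vanishes on $D$ by (\ref{dP}), hence on $\Sigma$, and so $\ell=0$. Choose such a tensor $h$ with $P'h=y$.

Let $\xi_j:=\Re(e^{2\pi ij/3}z)$ for $j=1,2,3$. The squares $d\xi_j^2$ form a basis of the symmetric tensors, and their sum is $\frac32|dz|^2$. Write $h=\sum_jb_j\,d\xi_j^2$. Take a constant $M>\max_j\|b_j\|_\infty$ and $\chi\in C^\infty_c(D)$ equal to $1$ on the support of $h$, and put $a_j:=\chi\sqrt{M+b_j}\in C_c^\infty(D)$. Then $\sum_ja_j^2\,d\xi_j^2=h+\frac32M\chi^2|dz|^2$. Since $\Re\,q_\ell$ is trace free, (\ref{dP}) gives
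\begin{equation}\label{amp}
P'\Big(\sum_ja_j^2\,d\xi_j^2\Big)=y\ .
\end{equation}

Let $\vec\nu$ be a measurable unit normal field to $\vP$ on $D$, extended by zero, and let $\vec\nu_k$ be its mollification at scale $k^{-1/2}$. Then $\vec\nu_k\to\vec\nu$ boundedly and $\|d\vec\nu_k\|_\infty=O(k^{1/2})$. Define
\[
\vv_k:=\frac{\sqrt2}{k}\sum_ja_j\sin(k\xi_j)\ \vec\nu_k\ ,\qquad\alpha_k:=\sqrt2\,\sum_ja_j\cos(k\xi_j)\,d\xi_j\ .
\]
We have $d\vv_k=\vec\nu_k\,\alpha_k+O(k^{-1/2})$ uniformly. Thus $\vv_k$ is bounded in $X$ and $d\vv_k-\vec\nu\,\alpha_k\to0$ boundedly. As $\vec\nu$ is normal,
\begin{equation}\label{c1}
d\vP\odot d\vv_k\to0\quad\mbox{boundedly.}
\end{equation}
The linear functions $\xi_i\pm\xi_j$ are non zero for $i\ne j$. So the Riemann--Lebesgue lemma gives $\alpha_k\rightharpoonup0$ and $\alpha_k\otimes\alpha_k\rightharpoonup\sum_ja_j^2\,d\xi_j^2$ weakly$^\ast$ in $L^\infty$. As $|\vec\nu|=1$, it follows that for each $\vu\in X$
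\begin{equation}\label{c2}
d\vu\odot d\vv_k\rightharpoonup0\ ,\qquad d\vv_k\odot d\vv_k\rightharpoonup\sum_ja_j^2\,d\xi_j^2\qquad\mbox{weakly$^\ast$ in }L^\infty\ .
\end{equation}
Now insert $\vv_k$ in (\ref{LB}). The terms containing $P''$ tend to $0$ by (\ref{c1}) and proposition~\ref{pr-P} ii). The map $P'$ is weakly$^\ast$ continuous by (\ref{dP}), so (\ref{amp}), (\ref{c1}) and (\ref{c2}) give (\ref{H}).\hfill$\Box$

\subsection{Tangent directions as averages of the velocities of two admissible paths.}

Proposition~\ref{pr-corr} is exactly the hypothesis of the elementary lemma~\ref{lma-paths}, proved in the appendix. Applied to $\CC$, that lemma reads as follows.

\begin{Th}\label{th-paths}
For every $\vw\in\ker L$ there are two smooth paths $\vv_\pm(t)$, $|t|<\ep$, in a finite dimensional subspace of $C^\infty(\Sigma,\R^m)$ such that
\[
\vv_\pm(0)=0\ ,\qquad\tau(\vP+\vv_\pm(t))\in N\ \mbox{ for all }t\ ,\qquad\vw=\tfrac12\big(\vv_+^{\,\prime}(0)+\vv_-^{\,\prime}(0)\big)\ .
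\]
\hfill$\Box$
\end{Th}

\section{Constrained variations of the area, the Willmore energy and the frame energy.}

\subsection{Proof of theorem~\ref{th-main}.}

If $N$ has codimension zero, as is the case for the sphere, all the paths $\vP+t\vw$ are admissible and $q=0$ will do. Otherwise let $\vw\in\ker L$. Criticality along the two paths of theorem~\ref{th-paths} gives $dE(\vv_\pm^{\,\prime}(0))=0$, hence $dE(\vw)=0$. Therefore $dE=\ell\cdot L$ for some $\ell\in\R^r$.

It remains to integrate by parts. Differentiating the relations $\p_z\vP\cdot\p_z\vP=0$ and $2\,\p_z\vP\cdot\p_{\bar z}\vP=e^{2\la}$ shows that the tangential part of $\p_{\bar z}^2\vP$ is $2\,\p_{\bar z}\la\,\p_{\bar z}\vP$. In other words $\p_{\bar z}(e^{-2\la}\p_{\bar z}\vP)=e^{-2\la}\pi_{\vn}(\p^2_{\bar z}\vP)$ in $L^2$. Write $q_\ell=f\,dz^2$. For any $\vw\in X$ supported in a chart, (\ref{dP2}), (\ref{LB}) and $\p_{\bar z}f=0$ yield
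\begin{align*}
\ell\cdot L\vw&=8\,\Re\int f\,e^{-2\la}\,\p_{\bar z}\vP\cdot\p_{\bar z}\vw\ dx_1dx_2\\
&=-8\,\Re\int f\,e^{-2\la}\,\pi_{\vn}(\p_{\bar z}^2\vP)\cdot\vw\ dx_1dx_2=\int_\Sigma\langle4i\,q_\ell,\vec h_0\rangle_{WP}\cdot\vw\ dvol_g\ .
\end{align*}
A partition of unity gives (\ref{EL}) with $q=4i\,q_\ell$. Equations i), ii), iii) are (\ref{EL}) combined with (\ref{dA}), (\ref{dW}), (\ref{dF}) below.\hfill$\Box$

\subsection{The first variations of $A$, $W$ and $F$.}\label{ss-var}

These unconstrained computations are known (\cite{Ri1}, \cite{Ri2}, \cite{MR}). We include them to fix signs and constants. Let $(\ep_1,\ep_2)$ be a positive $g$-orthonormal frame and $\ve_i=d\vP(\ep_i)$. Our conventions are that $\ast_gdx_1=dx_2$, that $d^{\ast_g}$ is the adjoint of $d$, and that $\Delta_g=-d^{\ast_g}d$. A dot denotes the derivative in the direction $\vw$.

The integrands of $A$ and $W$ are smooth in $d\vP$ and at most quadratic in $\nabla^2\vP\in L^2$, so both energies are differentiable at $\vP$. From $\dot g=2\,d\vP\odot d\vw$ we get
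\begin{equation}\label{dA}
dA(\vw)=\int_\Sigma\langle d\vw,d\vP\rangle_g\,dvol_g=-2\int_\Sigma\vH\cdot\vw\ dvol_g\ .
\end{equation}
Put $\vec S:=(\vH\cdot\II)\res d\vP\in L^1$. The Weingarten equations give $\pi_{\vn}(d\vH)=d\vH+\vec S$ and $\star_{\R^m}(\ast_gd\vn\wedge\vH)=2|\vH|^2d\vP-\vec S$, so that $\frac12\vec Y=-d\vH-2\vec S+|\vH|^2d\vP$. The variation of $\II$ has the same normal part as the covariant Hessian of $\vw$. Hence
\begin{equation}\label{dW}
dW(\vw)=\int_\Sigma\Big[\vH\cdot\Delta_g\vw+\big\langle d\vw,\,|\vH|^2d\vP-2\vec S\,\big\rangle_g\Big]dvol_g=\frac12\int_\Sigma\langle d\vw,\vec Y\rangle_g\,dvol_g\ ,
\end{equation}
where the last integral is a distributional pairing.

On a torus take for $\ve$ a minimizing frame. Orthonormalizing $(\ve_i+d\vv(\ep_i))_{i=1,2}$ gives a frame $\ve(\vv)$ for $\vP+\vv$ in the same homotopy class. It depends smoothly on $\vv$ in the algebra $W^{1,2}\cap L^\infty$ when $\vv$ ranges over a finite dimensional space. Let $\omega(\vv):=\ve_2(\vv)\cdot d\ve_1(\vv)$, and let $g(\vv)$ be the metric of $\vP+\vv$. The other frames of the class are the rotations of $\ve(\vv)$ by angles $\theta\in W^{1,2}(\Sigma,\R)$. Since $|d\ve\,|^2=|\II|^2+2|\omega|^2$, the Gauss--Bonnet theorem gives
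\[
F(\vP+\vv)=4\,W(\vP+\vv)+2\min_\theta\int_\Sigma|\omega(\vv)+d\theta|^2_{g(\vv)}\,dvol_{g(\vv)}\ .
\]
By the Lax--Milgram theorem the minimizer $\theta$ of mean zero is smooth in $\vv$, so $F$ is differentiable at $\vP$. At $\vv=0$ the minimizer is $\theta=0$, which means that $d^{\ast_g}\omega=0$. Exact forms therefore contribute nothing to the derivative. The normal part of $\dot{\ve}_i$ is $\pi_{\vn}(d\vw(\ep_i))$, so
\[
\dot\omega=d\vw(\ep_2)\cdot\II(\ep_1,\cdot)-d\vw(\ep_1)\cdot\II(\ep_2,\cdot)+d(\ve_2\cdot\dot{\ve}_1)\ ,
\]
and thus $\int\langle\omega,\dot\omega\rangle_g\,dvol_g=\int\langle d\vw,\ast_g(\II\res\omega)\rangle_g\,dvol_g$. For fixed $\omega$, the variation of $|\omega|_g^2\,dvol_g$ is $-\langle\dot g,\omega\otimes\omega-\frac12|\omega|_g^2\,g\rangle_g\,dvol_g$. Altogether
\begin{equation}\label{dF}
dF(\vw)=2\int_\Sigma\Big\langle d\vw,\ \vec Y+2\ast_g(\II\res\omega)-(2\,\omega\otimes\omega-|\omega|_g^2\,g)\res d\vP\Big\rangle_g\,dvol_g\ .
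\end{equation}

\appendix
\section{Appendix}

\begin{Lma}\label{lma-paths}
Let $X$ be a normed space and $\CC$ a smooth map from a neighborhood of $0\in X$ into $\R^r$, with $\CC(0)=0$. Put $L:=\CC'(0)$ and $B:=\frac12\CC''(0)$. Suppose that for every $y\in\R^r$ some bounded sequence $\vv_k$ satisfies (\ref{H}). Then for every $\vw\in\ker L$ there are two smooth paths $\vv_\pm(t)$, $|t|<\ep$, in a finite dimensional subspace of $\ker L$ such that
\[
\vv_\pm(0)=0\ ,\qquad\CC(\vv_\pm(t))\equiv0\ ,\qquad\vv_+^{\,\prime}(0)+\vv_-^{\,\prime}(0)=2\,\vw\ .
\]
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lma-paths}.}
Given finitely many vectors $\vw_1,\dots,\vw_p\in X$, let
\[
T\vv:=\big(L\vv,\,B(\vw_1,\vv),\dots,B(\vw_p,\vv)\big)\ .
\]
We claim that the values $B(\vv,\vv)$ with $\vv\in\ker T$ are dense in $\R^r$. The space $T(X)$ has finite dimension, so $T$ has a continuous linear right inverse $R:T(X)\to X$. If $\vv_k$ is bounded and satisfies (\ref{H}), then $RT\vv_k\to0$. The vectors $\vv_k^{\,\ast}:=\vv_k-RT\vv_k$ lie in $\ker T$ and $B(\vv_k^{\,\ast},\vv_k^{\,\ast})\to y$. This proves the claim.

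Take a simplex in $\R^r$ with $-B(\vw,\vw)$ in its interior. This property survives a small displacement of the vertices. Using the claim $r+1$ times, we choose successively $\vu_0,\dots,\vu_r\in\ker L$ such that
\[
B(\vw,\vu_i)=0\ ,\qquad B(\vu_i,\vu_j)=0\quad(i\ne j)\ ,
\]
and such that the points $y_i:=B(\vu_i,\vu_i)$ are the vertices of a simplex with $-B(\vw,\vw)$ in its interior. Then the $y_i$ span $\R^r$, and $-B(\vw,\vw)=\sum_ic_i^2\,y_i$ with all $c_i>0$.

For $s\in\R^{r+1}$ let $\vu(s):=\vw+\sum_is_i\vu_i$. Since $L\vu(s)=0$, Taylor's formula with integral remainder gives
\[
\CC(t\,\vu(s))=t^2\,G(t,s)\ ,\qquad G(0,s)=B(\vu(s),\vu(s))=\sum_i(s_i^2-c_i^2)\,y_i\ ,
\]
with $G$ smooth near $\{0\}\times\R^{r+1}$. At the two points $(0,\pm c)$ the map $G$ vanishes, and its partial derivatives $\p_{s_i}G=\pm2c_i\,y_i$ span $\R^r$. The implicit function theorem provides smooth curves $s_\pm(t)$ with $s_\pm(0)=\pm c$ and $G(t,s_\pm(t))\equiv0$. The paths $\vv_\pm(t):=t\,\vu(s_\pm(t))$ lie in $\CC^{-1}\{0\}$, and their velocities at $0$ are $\vw\pm\sum_ic_i\vu_i$.\hfill$\Box$

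\end{document}
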